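\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{assumption}{Assumption}
\newcommand{\bA}{\mathbb{A}}\newcommand{\bC}{\mathbb{C}}\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}\newcommand{\bM}{\mathbb{M}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bR}{\mathbb{R}}\newcommand{\bT}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}\newcommand{\bZ}{\mathbb{Z}}\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathscr{A}}\newcommand{\cC}{\mathscr{C}}\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
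\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}\newcommand{\fC}{\mathfrak{C}}\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}\newcommand{\fM}{\mathfrak{M}}\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}\newcommand{\fV}{\mathfrak{V}}\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}\newcommand{\fY}{\mathfrak{Y}}\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\sT}{\mathsf{T}}\newcommand{\sR}{\mathsf{R}}\newcommand{\sz}{\mathsf{z}}
\newcommand{\Lie}{\mathbf{L}}\newcommand{\he}{\widehat{\mathsf{e}}}
\newcommand{\pl}{\mathrm{pl}}\newcommand{\vir}{\mathrm{vir}}\newcommand{\pt}{\mathrm{pt}}
\newcommand{\fix}{\mathrm{fix}}\newcommand{\mov}{\mathrm{mov}}
\renewcommand{\bar}{\overline}\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Aut}{Aut}
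\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\coker}{coker}

\title{Wall-crossing in equivariant 3CY categories\\ without framing functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct semistable invariants of equivariant 3-Calabi--Yau categories, and prove their wall-crossing formula, without a framing functor. We assume that the semistable stacks have good moduli spaces with proper fixed loci and that they carry an additive K-theory class of positive rank. The second condition is automatic for numerical stability conditions on a threefold. The formula is an identity of algebraic cycles, and it implies the operational K-theoretic and cohomological formulas of Kuhn--Liu--Thimm. The proof passes to equivariant objects and refines stability by the Calabi--Yau weight, which removes the higher obstructions.
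\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General motivation}

\subsubsection{}

A 3-Calabi--Yau (3CY) category with a torus action that scales the Calabi--Yau form has refined enumerative invariants. Examples are K-theoretic Donaldson--Thomas invariants and refined Vafa--Witten invariants. Kuhn, Liu and Thimm \cite{KLT} extended such invariants to classes with strictly semistable objects, and showed that they obey Joyce's wall-crossing formula.

Their proof, like those of Mochizuki \cite{Mo} and Joyce \cite{J21}, takes place on auxiliary moduli spaces built from a \emph{framing functor}, which is an exact faithful functor to vector spaces. It also needs several conditions on the stability function, and it needs properness and the resolution property for fixed loci in every auxiliary space. They expect the framing functor and the conditions on the stability function to be removable \cite[Remark 1.3.12]{KLT}. They also observe that their formula is an identity of operators on K-theory, which is weaker than an identity of sheaves or cycles \cite[\S1.1.6]{KLT}. This paper addresses both points.

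\subsubsection{}

Framing functors are not known to exist for general Bridgeland stability conditions. For quasi-smooth moduli stacks, Karpov and Moreira \cite{KM} proved a K-theoretic wall-crossing formula without them, by non-abelian localization. Their theorem does not apply to 3CY categories, where $\Ext^3(E,E)$ is dual to $\Hom(E,E)$. The more recent Calabi--Yau $4$ theorem of Bojko, Kuhn, Liu and Thimm \cite{BKLT} again assumes a framing functor.

\subsection{The geometric setting}

\subsubsection{}\label{setting}

Let $\cA$ be a $\bC$-linear abelian category with a moduli stack $\fM=\bigsqcup_{\alpha\in K(\cA)}\fM_\alpha$. This is an Artin stack, locally of finite type, with affine diagonal, and non-zero objects have non-zero class. We use the term \emph{moduli stack} in its usual sense: families over a base form a linear exact category, and maps from $B\Gm^n$ and from $[\bA^1/\Gm]$ classify graded and filtered objects. Write $\Phi$ for direct sum, and $(-)^\pl$ for rigidification by the scalar automorphisms.

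Let a torus $\sT$ act on families by exact linear equivalences. Let $\Lambda$ be its character lattice, and let $\kappa\in\Lambda$ be a character which is not a square. Following \cite[\S1.2]{KLT}, we call $\cA$ an \emph{equivariant 3CY category} if there is a $\sT$-equivariant perfect complex $\cE$ on $\fM\times\fM$ with the following properties.
\begin{itemize}
\item It is \emph{bilinear}: additive in each variable, and of weights $(-1,1)$ for the scalars.
\item It is symmetric: $\cE_{21}\cong\kappa^{-1}\otimes\cE_{12}^\vee[-3]$.
\item There is an equivariant obstruction theory $\bE:=\cE^\vee[-1]|_{\mathrm{diag}}\to\bL_\fM$.
\end{itemize}

\subsubsection{}

A \emph{weak stability condition} is a map $\tau$ from non-zero effective classes to a totally ordered set, such that $\tau(\beta+\gamma)$ lies weakly between $\tau(\beta)$ and $\tau(\gamma)$. An object $E$ is semistable if $\tau(F)\le\tau(E/F)$ for all $0\ne F\subsetneq E$. Equivalently, its non-zero subobjects have slope $\le\tau(E)$ and its non-zero quotients have slope $\ge\tau(E)$. Let $\fM_\alpha(\tau)\subset\fM_\alpha$ be the semistable locus. Let $R_\alpha$ be the set of classes of non-zero direct summands of its objects.

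\subsubsection{}

For a stack $\fX$, set
\[ H(\fX):=\operatorname*{colim}_{Z\to\fX}A(Z), \]
where $Z$ runs over proper algebraic spaces and $A$ denotes rational Chow groups. Let $\fM^\sT$ be the stack of $\sT$-equivariant objects. The lattice $\Lambda$ acts on it by twisting the equivariant structure. Our invariants lie in the coinvariants
\[ \Lie:=\bigoplus_{\alpha\ne0}H\big((\fM^\sT_\alpha)^\pl\big)_\Lambda . \]
In \S\ref{sec:lie} we make $\Lie$ into a Lie algebra. We also define a Lie algebra homomorphism $\sR$ from $\Lie$ to the operational K-homology of \cite{KLT}, and another to its cohomological version.

\subsection{Summary of main results}

\subsubsection{}\label{ass}

\begin{assumption}
The weak stability condition $\tau$ satisfies the following for every $\alpha$.
\begin{enumerate}[label=(\alph*)]
\item The substack $\fM_\alpha(\tau)$ is open and of finite type, and it has a good moduli space $M_\alpha(\tau)$ whose $\sT$-fixed locus is proper.
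\item There is a \emph{virtual framing}: a collection of classes $\cP_\beta\in K_0(\mathrm{Perf}_\sT\,\fM_\beta(\tau))$, for $\beta\in R_\alpha$, which have scalar weight one, are additive under $\Phi$, and have constant rank $r(\beta)>0$.
\end{enumerate}
\end{assumption}

A framing functor gives a virtual framing, but (b) involves no exactness or faithfulness. For complexes on a smooth quasi-projective threefold, (b) follows from (a) once non-zero semistable objects are numerically non-trivial (\S\ref{ex:num}).

\subsubsection{}\label{thm:inv}

\begin{theorem}[Semistable invariants]
Under Assumption~\ref{ass}, there are canonical classes $\sz_\alpha(\tau)\in\Lie$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The class $\sz_\alpha(\tau)$ is supported on $\fM_\alpha(\tau)$ and depends only on this open substack. In particular, it is independent of the virtual framing.
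\item If all semistable objects of class $\alpha$ are stable, then $\sz_\alpha(\tau)=[M_\alpha(\tau)^\sT]^\vir$.
\item Suppose that a framing functor $\Fr$ is defined on $\fM_\alpha(\tau)$. Let $P_\alpha$ be the space of stable pairs $(E,\bC\to\Fr(E))$, and let $\partial$ be the class of the pair $(0,\bC)$. Then, in the Lie algebra of the framed stack,
\[ [P_\alpha^\sT]^\vir=\sum_{\substack{\alpha=\alpha_1+\dots+\alpha_n\\ \alpha_i\in R_\alpha}}\frac1{n!}\big[\sz_{\alpha_n}(\tau),\big[\cdots[\sz_{\alpha_1}(\tau),\partial]\cdots\big]\big]. \]
\item If $\tau$ also satisfies \cite[Assumption 1.3.2]{KLT}, then $\sR(\sz_\alpha(\tau))$ is the invariant of \cite[Theorem 1.3.3]{KLT}.
\end{enumerate}
\end{theorem}

\subsubsection{}

\begin{definition}
We say that $\tau$ \emph{controls $\mathring\tau$ at $\alpha$} if the $\mathring\tau$-semistable objects of class $\alpha$ are exactly the $\tau$-semistable objects $E$ with the following property: $\mathring\tau(F)\le\mathring\tau(E/F)$ whenever $F$ and $E/F$ are $\tau$-semistable of slope $\tau(\alpha)$.
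\end{definition}

This holds if $\mathring\tau$ has Harder--Narasimhan (HN) filtrations and $\tau$ dominates $\mathring\tau$, meaning that $\mathring\tau(\beta)\le\mathring\tau(\gamma)$ implies $\tau(\beta)\le\tau(\gamma)$. Indeed, the $\mathring\tau$-HN factors of a $\tau$-semistable object are then $\tau$-semistable of the same slope.

\subsubsection{}\label{thm:wcf}

\begin{theorem}[Wall-crossing formula]
Let $\tau$ and $\mathring\tau$ satisfy Assumption~\ref{ass}, and suppose that $\tau$ controls $\mathring\tau$ at $\alpha$. Then, in $\Lie$,
\[ \sz_\alpha(\mathring\tau)=\sum_{\substack{\alpha=\alpha_1+\dots+\alpha_n\\ \alpha_i\in R_\alpha}}\tilde U(\alpha_1,\dots,\alpha_n;\tau,\mathring\tau)\,\big[\big[\cdots[\sz_{\alpha_1}(\tau),\sz_{\alpha_2}(\tau)],\cdots\big],\sz_{\alpha_n}(\tau)\big], \]
where $\tilde U$ denotes Joyce's coefficients \cite{J08}.
\end{theorem}

As usual, these formulas may be composed along a finite sequence of walls.

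\subsubsection{}\label{prop:weaker}

The next statement compares our hypotheses with the earlier ones. The two valuative conditions in it hold for the moduli stack of objects of a Noetherian abelian category, in the sense of \cite[\S7]{AHH}.

\begin{proposition}
Suppose that $\fM$ is $\Theta$-reductive and S-complete. Then \cite[Assumption 1.3.2]{KLT} implies Assumption~\ref{ass}.
\end{proposition}

Thus the framing functor and the rank function of \cite{KLT} are replaced by one K-theory class. Condition (e) of their Assumption 1.3.2 and all the properness conditions on auxiliary spaces are replaced by Assumption~\ref{ass}(a). The resolution property and the homomorphism $\lambda$ of their Assumption 1.3.8 are not assumed. We do not know whether Assumption~\ref{ass}(b) can be dropped for an abstract category. We do not treat the variants with inert classes or reduced obstruction theories in \cite[\S\S5.2--5.3]{KLT}.

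\subsubsection{}

\begin{remark}
The ``weak dominance'' of \cite[Definition 1.3.7]{KLT} is not by itself enough for a wall-crossing formula, which is why we use control. Take representations of the $A_2$ quiver, with the trivial $\sT$-action and the symmetrized Ext complex. Let $\alpha=(1,1)$, let $\tau$ lie in the chamber with a stable object, and let $\mathring\tau$ lie in the opposite chamber. Weak dominance holds vacuously, but $\sz_\alpha(\mathring\tau)=0\ne\sz_\alpha(\tau)$.
\end{remark}

\subsubsection{}

The proof rests on two ideas.

The first concerns higher obstructions. At an equivariant object $E$, the higher obstruction space of $\fM^\sT$ is dual to $\Hom_\sT(E,E\otimes\kappa)$. We refine $\tau$ by a slope function which decreases under $-\otimes\kappa$. This space then vanishes on semistable objects, as it does for sheaves on a Fano threefold \cite{Tho}. We define $\sz(\tau)$ as the logarithm of an ordered product of invariants for the refined stability condition; see \eqref{eq:G}. The refinements form a convex set, so the choice does not matter. This also gives a torus localization formula for the invariants of \cite{KLT}.

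The second concerns framings. They exist \'etale locally on a good moduli space, and we show that they exist globally on a projective cover of the stack. The cover has no virtual class. We therefore run the flag and master space argument of \cite{Tha,Mo,J21} for \emph{arbitrary} cycles on the cover, and then descend. For this we need a localization map on singular Artin stacks, constructed in \S\ref{sec:loc}.

\subsection{Notation and conventions}

We work over $\bC$. A function on a set $R$ of classes is \emph{additive} if $f(b+c)=f(b)+f(c)$ whenever $b,c,b+c\in R$. A \emph{slope function} is a quotient $\theta/r$ of real additive functions with $r>0$. The symbol $\prod^{\searrow}$ denotes a product in order of decreasing slope. A \emph{splitting} of an object is a decomposition into non-zero summands. Its \emph{torus} $\Gm^n$ scales the summands separately. Projective morphisms have a relatively ample line bundle.

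\section{Background and setup}

\subsection{Chow groups and descent}

\subsubsection{}\label{chow}

We use Khan's rational Chow groups $A(\fX)$ of higher Artin stacks of finite type \cite{Kh}. They are the zeroth homology groups of complexes which have localization triangles. They admit proper representable pushforward, smooth pullback, and Gysin maps to principal divisors, with the usual compatibilities. Pullback is bijective for torsors under vector bundle stacks and for $\mu_m$-gerbes. On quotient stacks these are the groups of \cite{EG}. Every stack below is stratified by quotient stacks, up to torsors under vector bundle stacks. So the complexes have no negative homology.

For $K\in D^-_{\mathrm{coh}}(\fX)$, let $\bV(K)$ be the classical stack of maps $K\to\cO$. It depends only on $\tau_{\ge0}K$. A morphism $u\colon\fZ\to\fX$ has a normal cone $\fC_u$, which is closed in the normal sheaf $\fN_u:=\bV(\bL_u[-1])$. It also has a flat deformation $\fD_u\to\bA^1$ from $\fX$ to $\fC_u$. These are glued in smooth charts from the classical constructions \cite{AP}. In particular, $\fZ\times\bA^1\to\fD_u$ has normal sheaf $\fN_u\times\bA^1$. For any $\fV\to\fX$ we obtain a specialization map
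\[ \spe_u\colon A(\fV)\to A(\fV\times_\fX\fN_u), \]
which commutes with the three operations above. For the morphism $\fX\to\pt$ we write $\fC_\fX$, $\fN_\fX$ and $\fD_\fX$.

\subsubsection{}\label{kimura}

Call a projective morphism $\fX'\to\fX$ an \emph{envelope} if $\fX$ has a finite stratification with the following property. Over each stratum, $\fX'$ contains a closed substack which is smooth over the stratum, with fibres of non-zero Euler characteristic. The next lemma is a version of Kimura's sequence \cite{Ki}.

\begin{lemma}
For an envelope, the sequence $A(\fX'\times_\fX\fX')\to A(\fX')\to A(\fX)\to0$ is exact. Here the first map is the difference of the two pushforwards.
\end{lemma}

\begin{proof}
It suffices to show that the complex of $\fX$ is the colimit of the complexes of the \v Cech nerve. By localization we may work over one stratum. There, pull back to the given smooth substack, multiply by its relative Euler class, and divide by the Euler characteristic. This is a contracting homotopy of the augmented \v Cech complex in each homological degree.
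\end{proof}

\subsubsection{}\label{descent}

A stack is \emph{basic} if it is the quotient of an affine scheme by a reductive group. On a basic stack, vector bundles are projective objects and they generate. A stack with affine stabilizers and the resolution property has an affine bundle with basic total space \cite{Gr}, \cite[Proposition 2.20]{Ho}.

Call $\fX$ \emph{resolvable} if it has an envelope with the resolution property. Call a $\Gm$-gerbe $\fZ\to\bar\fZ$ resolvable if $\fZ$ acquires the resolution property over some envelope of $\bar\fZ$. These conditions pass to products and to quasi-projective stacks over the base.

Homotopy invariance and Lemma~\ref{kimura} give the following \emph{descent principle}. Suppose that an operation on Chow groups is defined after every base change which factors through a basic stack over $\fX$. Suppose that it is compatible with maps of basic stacks and commutes with the operations of \S\ref{chow}. If $\fX$ is resolvable, then the operation is defined over $\fX$. Identities between such operations may be checked over basic stacks. For example, this defines Chern classes of perfect complexes.

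\subsection{Homology and residues}

\subsubsection{}\label{moments}

Every proper algebraic space has an envelope by a smooth projective scheme on which finitely many given $\Gm$-gerbes become trivial. So, by Lemma~\ref{kimura}, we may compute $H(\fX)$ using only projective schemes $Z$ on which those gerbes are trivial.

A \emph{coordinate} on a $\Gm$-gerbe $\Pi\colon\fZ\to\bar\fZ$ is a class $x=c_1(L)/m$, where $L$ is a line bundle of weight $m\ne0$. The resulting map $\fZ\to\bar\fZ\times B\Gm$ is a $\mu_m$-gerbe, so $A(\fZ)=A(\bar\fZ)[x]$.

\begin{lemma}
Taking the \emph{moments} $\phi\mapsto(\Pi_*(x^k\phi))_{k\ge0}$ is an isomorphism $H(\fZ)\to\bigoplus_{k\ge0}H(\bar\fZ)$.
\end{lemma}

\begin{proof}
We may assume that $\fZ=Z\times B\Gm$ with $Z$ projective. Two coordinates differ by a nilpotent class, so we may take $x$ to be the standard one. The class $\gamma\times[\bP^k]$ has $k$-th moment $\gamma$ and no other moments. It remains to see that such classes span.

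Let $L$ be a line bundle on a proper $Z'\to Z$, let $\gamma\in A(Z')$, and let $n>\dim Z'$. Map $\bP(L^{-1}\oplus\cO^n)$ to $B\Gm$ by $\cO(1)$, and put $h=c_1(\cO(1))$. The class of $(Z',L,\gamma)$ is represented by $h^n\gamma$. Since $c_1(L)^n=0$, the class $h^n$ is divisible by $h-c_1(L)$, which is the class of the divisor $Z'\times\bP^{n-1}$.
\end{proof}

\subsubsection{}\label{residue}

For $F\in H(\bar\fZ)[x^{\pm1}]$, let $\Res F\in H(\fZ)$ be the class with moments $\res_{x=0}(x^kF)$. It does not depend on the coordinate, because residues are invariant under nilpotent translations.

There is a geometric description. Let $\Gm$ act on a proper algebraic space $\bM$. Send $\gamma/x^k$ to the pullback of $\gamma$ to $(\bM\times(\bC^k\setminus0))/\Gm$. This defines a map
\[ \Res\colon A([\bM/\Gm])[x^{-1}]\to H([\bM/\Gm]). \]
It kills $A([\bM/\Gm])$ and commutes with pushforward. For a trivial action, it is the map above.

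\subsubsection{}\label{iterated}

Consider translation-invariant rational functions of $x_1,\dots,x_n$ with poles only on diagonals. A Lie monomial $\ell$ in the letters $1,\dots,n$ defines an iterated residue $\res_\ell$ on them: for each bracket, innermost first, take the residue in the difference of its two arguments. By Cauchy's theorem, $\ell\mapsto\res_\ell$ respects antisymmetry and the Jacobi identity.

Now let $F$ be such a function with coefficients in $A(Z)$, where the $x_i-x_j$ are coordinates on a $(\Gm^n/\Gm)$-gerbe over a proper $Z$. Expand $F$ in the region prescribed by $\ell$, and apply $\Res$ bracket by bracket. The resulting class has moment $\res_\ell(fF)$ against each polynomial $f$. By Lemma~\ref{moments}, it also respects the Lie relations. The same holds for several monomials in disjoint sets of letters.

\subsection{Lie algebras}\label{sec:lie}

\subsubsection{}\label{bracket}

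Let $\fF$ be a moduli stack with a bilinear K-theory class $\cE_0$, and put $N_0:=-(\cE_0)_{12}-(\cE_0)_{21}$. The stack $(\fF\times\fF)^\pl$ is a $\Gm$-gerbe over $\fF^\pl\times\fF^\pl$, where $\Gm$ scales the first object. On $H(\fF^\pl)$, define
\begin{equation}\label{eq:bracket}
[\phi,\psi]:=\Phi_*\Res\frac{\phi\boxtimes\psi}{e(N_0)}.
\end{equation}
This is computed on projective schemes where the gerbes are trivial. It is a Lie bracket, by \S\ref{iterated} applied to $\prod_{i<j}e(N_{0,ij})^{-1}$. It is the Chow-theoretic form of Joyce's bracket \cite{J21}.

Take $\fF=\fM^\sT$, and let $\cE_0$ be the $\sT$-invariant part of $\cE$. On a projective scheme, $\cE$ has finitely many weights. Hence $[t^\mu\phi,\psi]=0$ for all but finitely many $\mu\in\Lambda$. The sum $\sum_\mu[t^\mu\phi,\psi]$ therefore defines a Lie bracket on $\Lie$.

\subsubsection{}\label{realization}

The operational K-homology of \cite{KLT} is spanned by functionals $\chi(Z,\mathcal F\otimes-)$, where $Z\to\fM^\sT$ is a map from a proper space. Their Lie algebra is its quotient by the relation $D(z)=1$, where $D(z)$ multiplies a class of scalar weight $m$ by $z^m$. We read this relation as including the values $z=t^\mu$, as is needed for the antisymmetry of their bracket. The bracket is given by \cite[Theorem 2.3.11]{KLT}:
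\[ c\cdot[\phi,\psi](V)=\sum_{p\ne0,\infty}\res_{z=p}(\phi\boxtimes\psi)\bigg(\frac{z^{\deg_1}\Phi^*V}{\he(N)}\bigg)\frac{dz}z. \]
Here $c=\kappa^{-1/2}-\kappa^{1/2}$, $N=-z^{-1}\cE_{12}-z\cE_{21}$, and $\he$ is multiplicative with $\he(L)=L^{1/2}-L^{-1/2}$.

On the diagonal, put
\[ \omega:=c\cdot\widehat A(-\cE_0)\cdot\ch\he(\cE-\cE_0),\qquad \widehat A(L):=\frac{c_1(L)}{\ch\he(L)}. \]
By the symmetry of $\cE$, the only square root of a character needed here is $\kappa^{1/2}$ \cite[Lemma 2.6.2]{KLT}. For $Z\to\fM^\sT$ with $Z$ projective and $\gamma\in A(Z)$, define $\sR(\gamma):=\chi(Z,\mathcal F\otimes-)$. Here $\mathcal F$ corresponds to $\omega\cap\gamma$ under the Riemann--Roch isomorphism, so $\sR(\gamma)(V)=\int_\gamma\omega\ch(V)$.

\begin{lemma}
The map $\sR$ is a well-defined Lie algebra homomorphism on $\Lie$.
\end{lemma}

\begin{proof}
It respects pushforward by Riemann--Roch. Two lifts of a map $Z\to(\fM^\sT)^\pl$ differ by a line bundle $L$. Expanding in powers of $1-L$ shows that the two functionals agree modulo the coefficients of $1-D(z)$. Twisting by $t^\mu$ applies $D(t^\mu)$.

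The poles of $1/\he(N)$ lie at the points $z=t^\mu$. Put $z=t^\mu e^x$ there. On the component twisted by $t^\mu$, bilinearity gives
\[ c\cdot\Phi^*\omega=(\omega\boxtimes\omega)\,\frac{e(N_0)}{\ch\he(N)}. \]
So the residue at $t^\mu$ is $c\cdot\sR([t^\mu\phi,\psi])$. This computation takes place in the rational K-theory of a projective scheme, so it is valid over every base.
\end{proof}

For the cohomological Lie algebra of \cite[\S5.1]{KLT}, use $\omega=-c_1(\kappa)\,e(\cE-\cE_0)$ instead. All comparisons below hold for it as well, with Riemann--Roch omitted.

\subsection{Linear moduli problems and flag models}

\subsubsection{}\label{local}

Let $\fX$ be the moduli stack of objects of one class in an abelian category. Assume that it has finite type, affine diagonal, and a good moduli space $M$. A filtration with $n$ non-zero factors produces a torus of rank $n$ in a stabilizer, so the objects have bounded length. A closed point is a semisimple object $E=\bigoplus_iS_i\otimes V_i$, with stabilizer $G=\prod_i\GL(V_i)$. By \cite[Theorem 4.12]{AHR}, over an affine \'etale neighbourhood of its image in $M$, the stack becomes $[W/G]$. Here $W$ is affine and $E$ is a fixed point $w\in W$.

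\begin{lemma}
After shrinking the neighbourhood, every splitting of a point of $[W/G]$ can be deformed in $[W/G]$ to a splitting of $E$.
\end{lemma}

\begin{proof}
Let $S$ range over the subtori of a maximal torus of $G$. The connected components of the loci $W^S$ form a finite collection of closed sets. By \cite{Lu}, the map $W^S/\!/Z_G(S)\to W/\!/G$ is finite, and a closed $Z_G(S)$-orbit in $W^S$ lies in a closed $G$-orbit. So each component has closed image in $W/\!/G$, and this image contains that of $w$ only if the component contains $w$. Remove the images of the other components.
\end{proof}

We always shrink charts in this way. There are three consequences.
\begin{itemize}
\item Only finitely many classes occur as summands of objects of $\fX$.
\item Let $P$ be the vector bundle on the chart given by $\bigoplus V_i$. The torus of any splitting acts on the fibre of $P$ by the standard characters $z_1,\dots,z_n$, and each of them occurs.
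\item An additive function $\theta$ is the weight of the real character $\prod_i\det(V_i)^{\theta(S_i)}$. So semistability for a slope function is locally a GIT condition. The semistable locus is open, and it has a good moduli space which is proper over $M$.
\end{itemize}

\subsubsection{}

\begin{definition}
A \emph{proper linear problem} is an abelian category $\cD$ with a finite set $R$ of non-zero effective classes, such that:
\begin{itemize}
\item $R$ is closed under passing to non-zero subquotients, and it admits a positive additive function;
\item for $a\in R$, the moduli stack $\fF_a$ has finite type, affine diagonal, and a proper good moduli space;
\item each gerbe $\fF_a\to\fF_a^\pl$ has a coordinate.
\end{itemize}
\end{definition}

We truncate Lie algebras by setting all degrees outside $R$ to zero. By \S\ref{local}, the semistable objects of one slope for a slope function $\nu$ again form a proper linear problem. We write $\fF_a^\nu$ for their stacks.

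\subsubsection{}\label{model}

\begin{definition}
Let $\fX=\prod_j\fF_{a_j}$ be a product of stacks from proper linear problems. A \emph{flag model} over $\fX$ is a projective morphism $\fY\to\fX$, together with a vector bundle $\cV$ on $\fY$ that has a full flag with quotients $(L_i)_{i\in I}$. We require the following.
\begin{enumerate}[label=(\alph*)]
\item The scalars of each factor act trivially on the fibres. If a semisimple automorphism fixes $y\in\fY$, then so does the torus of its eigenspace splitting.
\item If the torus of a splitting fixes $y$, then it acts on each $L_i|_y$ by a standard character, and each standard character occurs.
\item The group $\Aut(y)$ acts faithfully on $\cV|_y$.
\item Some real combination $\sum w_iL_i$ is relatively ample.
\end{enumerate}
\end{definition}

We allow finite disjoint unions of flag models. Products and fibre products of flag models are flag models, using the direct sum of the bundles.

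\subsubsection{}\label{existence}

\begin{proposition}
Each $\fF_a$ has an envelope which is a flag model, and the gerbe $\fF_a\to\fF_a^\pl$ is resolvable.
\end{proposition}

\begin{proof}
For a coherent sheaf $\cH$ on a chart, let $\cH^{\mathrm{lin}}$ be the sum of the images of all maps $P\to\cH$. These subsheaves glue. Indeed, take a closed point $\bigoplus S'_j\otimes V'_j$ of two charts. The fibres of the two bundles $P$ and $P'$ are both sums of the $V'_j$, with positive multiplicities. Since taking invariants is exact, each bundle is a quotient of a multiple of the other on a saturated neighbourhood of the point.

Let $\iota$ be the \'etale map from a chart to $\fF_a$. It is separated, so $P$ is a direct summand of $\iota^*\iota_*P$. Choose a coherent $\cH\subset\iota_*P$ such that $\iota^*\cH$ contains this summand. Let $\cG$ be the direct sum of the sheaves $\cH^{\mathrm{lin}}$ for a finite cover by charts. On each of these charts, $\cG$ is a quotient of a multiple of $P$, and it has $P$ as a direct summand.

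Let $\fX'\subset\fF_a$ be an integral closed substack, on which $\cG$ has generic rank $n$. Let $\fY'$ be the closure of the generic section in the Grassmannian of rank $n$ quotients of $\cG$. The universal quotient $\cV$ on $\fY'$ is the pullback of $\cG$ modulo torsion. Therefore it still has $P$ as a local direct summand \emph{everywhere}. Let $\fY$ be the flag bundle of $\cV$.

Conditions (b) and (c) follow from the properties of $P$, and (d) is clear. For (a), a semisimple automorphism and its torus have the same eigenspaces in the fibre of $\cG$. So they fix the same flags of quotients. Over a dense open subset of $\fX'$, the stack $\fY$ is a flag bundle. Noetherian induction now gives an envelope.

For resolvability, let $M'$ be the image of $\fX'$ in the good moduli space. By Chow's lemma there is a projective birational map $M''\to M'$ with $M''$ projective. Put $\fY''=\fY'\times_{M'}M''$. \'Etale locally on $M''$, every coherent sheaf on $\fY''$ is generated by the bundles $\cV^{\otimes k}\otimes(\cV^\vee)^{\otimes l}$. This holds because $\det\cV$ is relatively ample and $P$ comes from a faithful representation of $G$. Globally, such a sheaf is then generated by the twists of these bundles by line bundles from $M''$. So $\fY''$ has the resolution property, and Noetherian induction applies again.
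\end{proof}

Taking weight zero parts of vector bundles shows that partial rigidifications of products of these stacks are also resolvable.

\section{Localization on singular stacks}\label{sec:loc}

\subsection{The localization map}

\subsubsection{}\label{hull}

Let $K\in D^-_{\mathrm{coh}}(\fB)$, where $\fB$ is basic. A \emph{hull} of $K$ is a map $Q\to K$ whose cone lies in $D^{\le-1}$, where $Q$ is perfect of Tor-amplitude $\ge0$. Hulls exist: truncate a resolution by vector bundles. A hull embeds $\bV(K)$ as a closed substack of the vector bundle stack $\bV(Q)$. Pushforward and homotopy invariance then give
\[ 0^!_Q\colon A(\fV\times_\fB\bV(K))\to A(\fV) \]
for every $\fV\to\fB$.

On a $\Gm$-gerbe $\fZ\to\bar\fZ$, write $K=K^\fix\oplus K^\mov$ for the parts of zero and of non-zero weight. Suppose that there is a coordinate $x$. Then Euler classes of moving perfect complexes act invertibly on $\widehat A(\fZ):=A(\bar\fZ)((x^{-1}))$. The same is true after any base change of $\bar\fZ$.

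\begin{lemma}
\begin{enumerate}[label=(\roman*)]
\item If $K$ is moving, then $\int_K:=e(Q^\vee)^{-1}0^!_Q$ is independent of the moving hull $Q$.
\item For any $K$, the map $0^!_Q$ depends only on $K$ and the K-theory class of $Q$.
\item Let $K\to K'\to S$ be a triangle, with $S$ perfect of Tor-amplitude $\ge0$. Then a hull $Q$ of $K$ extends to a hull $Q'$ of $K'$ of class $Q+S$. Moreover $0^!_{Q'}q^*=0^!_Q$, where $q\colon\bV(K')\to\bV(K)$ is the projection.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Q_1$ and $Q_2$ be hulls. Choose a hull of the cone of $Q_1\oplus Q_2\to K$. Its extension by $Q_1\oplus Q_2$ is a hull $Q_3$ of $K$. The cone $S$ of $Q_1\to Q_3$ has Tor-amplitude $\ge0$ and lies in $D^{\le0}$, so it is a vector bundle. Thus $\bV(Q_3)\to\bV(Q_1)$ is an $S^\vee$-torsor with a section over $\bV(K)$. It follows that $0^!_{Q_3}=e(S^\vee)\,0^!_{Q_1}$. The same argument applies to $Q_2$.

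(ii) This is Siebert's argument \cite{Si}. Apply (i) on $\fB\times B\Gm$, with $K$ placed in weight one. This proves the claim for classes which are equivariant under scaling. Every class has an equivariant lift, because a $\Gm$-torsor is open in a line bundle.

(iii) The map $S[-1]\to K$ lifts to $Q$, because vector bundles are projective. Let $Q'$ be the cone of the lift. Then $q$ is the base change of the smooth map $\bV(Q')\to\bV(Q)$.
\end{proof}

By \S\ref{descent}, the operation $\int_K$ is defined on any resolvable gerbe with a coordinate. We also write it as $\int_{\bV(K)}$. It is compatible with closed linear embeddings $\bV(K')\subset\bV(K)$, since a hull of $K$ is then a hull of $K'$.

\subsubsection{}

\begin{definition}
Let $\fZ\to\bar\fZ$ be a resolvable gerbe with a coordinate. A morphism $u\colon\fZ\to\fX$ is a \emph{fixed locus} if $\tau_{\ge-1}\bL_u$ is moving. In that case, define
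\[ \Delta_u:=\int_{\fN_u}\circ\,\spe_u\colon A(\fX)\to\widehat A(\fZ). \]
\end{definition}

Any component of the stack of graded points of $\fX$ satisfies the condition on $\bL_u$. In a quotient chart it has the form $[W^\lambda/G^\lambda]\to[W/G]$ for a cocharacter $\lambda$. Both the conormal sheaf of $W^\lambda$ and $\mathfrak g/\mathfrak g^\lambda$ are moving. This applies in particular to direct sum maps.

\subsubsection{}\label{delta}

\begin{proposition}
\begin{enumerate}[label=(\roman*)]
\item The map $\Delta_u$ commutes with Chern classes, with external products, and with Gysin restriction to the fibres of a family over $\bA^1$.
\item If $u$ is a closed immersion, then $\Delta_uu_*=\mathrm{id}$.
\item Let $u'\colon\fZ'\to\fX'$ be a fixed locus lying over $u$. Suppose that $g\colon\fX'\to\fX$ and $h\colon\bar\fZ'\to\bar\fZ$ are smooth. Then $\Delta_{u'}g^*=e(\bT_g^\mov)^{-1}h^*\Delta_u$.
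\item Let $f\colon\fY\to\fX$ be projective. Let $\fZ'$ be the closed substack of $\fW:=\fY\times_\fX\fZ$ on which $\Gm$ acts trivially, and let $u'\colon\fZ'\to\fY$ be the induced map. Then $f_*\Delta_{u'}=\Delta_uf_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) holds for both $\spe_u$ and $\int$. Part (ii) is the self-intersection formula for a zero section. In (iii), the map $\fD_{u'}\to\fD_u$ is smooth, so specialization commutes with pullback. Then apply Lemma~\ref{hull}(iii) to the triangle $h^*\bL_u^\mov[-1]\to\bL_{u'}^\mov[-1]\to\bL_g^\mov$.

For (iv), suppose first that $\fZ'=\fW$. The claim is then the compatibility of $\spe$ and $\int$ with pushforward. Call this the Cartesian case.

In general, replace $u$ by $\fZ\times\bA^1\to\fD_u$, and pull back $\fY$. Extend a given class on $\fY$ from the part over $\Gm$ to the whole family. The difference of the two sides lies in $\widehat A(\fZ\times\bA^1)=\widehat A(\fZ)$. By (i), it suffices to treat the fibre over $0$. So we may assume that $\fX=\fC_u$ and $\fY=\fC_u\times_\fZ\fW$.

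Everything now lives over $\bar\fZ$. By the Cartesian case we may pass to an envelope of $\bar\fZ$ which is a quotient stack. By (iii), to compare any one coefficient, we may then pass to a finite-dimensional approximation \cite{EG}. Thus we may assume that $\bar\fZ$ is an algebraic space. Then $\fW\setminus\fZ'$ is a Deligne--Mumford stack, so $x$ is nilpotent over it. Hence, for any class $\gamma$, some $x^k\gamma$ is pushed forward from $\fC_u\times_\fZ\fZ'$. Apply the Cartesian case to the maps from this stack to $\fY$ and to $\fX$.
\end{proof}

\subsection{Virtual classes}

\subsubsection{}\label{vir}

\begin{definition}
Let $\fX$ be resolvable. A K-theory class $\bT$ on $\fX$ is \emph{admissible} if, on every basic stack over $\fX$, the pullback of $\bL_\fX[-1]$ has a hull $Q$ with $[Q^\vee]=-\bT$. By Lemma~\ref{hull}(ii) and descent, the maps $0^!_Q$ define an operation $0^!_\bT$. Set
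\[ [\fX]^\bT:=0^!_\bT[\fC_\fX]\in A(\fX). \]
\end{definition}

For the tangent class of a perfect obstruction theory, this is the usual virtual class. The construction is multiplicative. By Lemma~\ref{hull}(iii), we have $g^*[\fX]^\bT=[\fX']^{\bT+\bT_g}$ for any smooth $g\colon\fX'\to\fX$.

Suppose that $\fX\to\bar\fX$ is a resolvable gerbe and that $\bT$ has weight zero. Then $[\fX]^\bT$ comes from $A(\bar\fX)$, since the hulls and the closed substack $\fC_\fX$ descend.

\subsubsection{}\label{admissible}

\begin{lemma}
Let $\bE\to\bL_\fX$ be an obstruction theory, with $\bE$ perfect of Tor-amplitude $[-2,1]$. Let $g\colon\fX'\to\fX$ be smooth, and let $F\to g^*\cH^2(\bE^\vee)$ be a surjection from a vector bundle. Then $g^*\bE^\vee+\bT_g-F$ is admissible on $\fX'$.
\end{lemma}

\begin{proof}
On a basic stack, the surjection lifts to $F[-2]\to g^*\bE^\vee$. Let $\bE'$ be the dual of its cone. Then $\bE'$ has Tor-amplitude $\ge-1$, and the map $\bE'\to g^*\bE$ has cone $F^\vee[2]$. So $\bE'[-1]$ is a hull of $g^*\bL_\fX[-1]$. Now apply Lemma~\ref{hull}(iii).
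\end{proof}

\subsubsection{}\label{virloc}

The next formula is a version of virtual localization \cite{GP,AKLPR}. Its proof uses the double deformation of \cite{KKP}.

\begin{proposition}
Let $u\colon\fZ\to\fX$ be a fixed locus, and let $\bT$ be admissible on $\fX$. Then $\bT^\fix$ is admissible on $\fZ$, and
\[ \Delta_u[\fX]^\bT=\frac{[\fZ]^{\bT^\fix}}{e(\bT^\mov)}. \]
\end{proposition}

\begin{proof}
Write $u^*\fN_\fX=\fN^\fix\times_\fZ\fN^\mov$. Since $\bL_u^\fix\in D^{\le-2}$, the stack $\fN_\fZ$ is closed in $\fN^\fix$. For the same reason, the weight zero part of a hull for $\fX$ is a hull for $\fZ$. Applying this on $\fB\times B\Gm$, for each basic $\fB\to\fZ$, proves admissibility.

Consider $v\colon\fZ\times\bA^1\to\fX\times\bA^1\to\fD_\fX$. By the cotangent triangle, the weight zero part of $\fN_v$ is closed in $\fN^\fix\times\bA^1$. So we have a class
\[ \int_{\fN_v^\mov}\spe_v[\fD_\fX]\in\widehat A(\fN^\fix\times\bA^1). \]
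Over $1\in\bA^1$, the map $v$ is $\fZ\to\pt$, and this class restricts to $[\fC_\fZ]$.

Over $0$, the specialization is the class of the normal cone of $\fZ\to\fC_\fX$. Inside $\fN_u\times_\fZ u^*\fN_\fX$, this cone coincides with the normal cone of $u^*\fC_\fX\to\fC_\fX$. To see this, choose charts in which $\fZ$ has ideal $J$ and $\fC_\fX$ has graded coordinate ring $S$. Both cones then have coordinate ring $\bigoplus_n\mathrm{gr}_JS_n$. The restrictions to $0$ and $1$ agree, so
\[ [\fC_\fZ]=\int_{\fN_u}\int_{\fN^\mov}\spe_u[\fC_\fX]. \]
Over $\fZ$ we have $0^!_\bT=e(\bT^\mov)^{-1}\,0^!_{\bT^\fix}\int_{\fN^\mov}$, by splitting a hull into its weight pieces. Finally, $0^!_\bT$ commutes with $\spe_u$ and with $\int_{\fN_u}$. Combining these facts gives the formula.
\end{proof}

\section{Regularized virtual classes}

\subsection{Residues on a flag model}

\subsubsection{}

Let $\fY\to\fX=\prod_{j=1}^k\fF_{a_j}$ be a flag model. A bar denotes rigidification by the scalars of all factors. After passing to components, we have $I=I_1\sqcup\dots\sqcup I_k$, where $L_i$ has weight one for the $j$-th factor if $i\in I_j$.

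A \emph{letter} of the $j$-th factor is a pair $p=(b,J)$, where $b$ is a class for that factor and $\emptyset\ne J\subset I_j$. Two letters can be added if their sets are disjoint and the sum of their classes lies in $R$. Let $\mathfrak f_j$ be the free Lie algebra on symbols $y_p$, modulo the monomials whose letters cannot be added. It is nilpotent.

A \emph{partition} $\mathbf p$ is a list of letters whose sum in the $j$-th factor is $(a_j,I_j)$, for each $j$. Let $\fY_{\mathbf p}$ be the stack of points of $\fY$ together with a splitting of type $\mathbf p$ whose torus fixes the point. Here the summand labelled $(b,J)$ has class $b$, and it scales the $L_i$ with $i\in J$. Then $\fY_{\mathbf p}$ is a flag model over $\fX_{\mathbf p}:=\prod_{(b,J)\in\mathbf p}\fF_b$.

\subsubsection{}

Choose a slope function $\theta/r$ in each factor, and choose $w$ such that $\sum w_iL_i$ is relatively ample. Put
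\[ \vartheta(b,J):=\frac{\theta(b)-\sum_{i\in J}w_i}{r(b)}. \]
On $\fY_{\mathbf p}$, twist $\sum w_iL_i$ by the local character of \S\ref{local} whose weight on the summand $p$ is the function $\vartheta(p)r-\theta$. The result is a relatively ample class on $\bar\fY_{\mathbf p}$, defined locally over the good moduli space. Its weight on a piece $q=(b,J)$ of a letter $p$ is $r(b)(\vartheta(p)-\vartheta(q))$.

These weights are globally defined. By the Hilbert--Mumford criterion, the GIT semistable loci glue to an open substack $Z_{\mathbf p}\subset\bar\fY_{\mathbf p}$, which has a proper good moduli space.

Call $\vartheta$ \emph{generic} if letters of one factor with disjoint sets always have different slopes. In that case $Z_{\mathbf p}$ is a proper algebraic space. Indeed, by Definition~\ref{model}(a), a non-trivial stabilizer at a closed point would split a letter into pieces of equal slope.

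\subsubsection{}\label{eval}

Fix a generic $\vartheta$. Let $\ell_1,\dots,\ell_n$ be Lie monomials whose degrees form a partition $\mathbf p$. We define
\[ \langle\ell_1|\cdots|\ell_n\rangle\colon A(\bar\fY_{\mathbf p})\to H(\bar\fX_{\mathbf p}) \]
recursively. If every $\ell_i$ is a single symbol, restrict to $Z_{\mathbf p}$ and push forward. Otherwise put
\[ \langle\cdots|[\ell',\ell'']|\cdots\rangle:=\Phi_*\Res\circ\langle\cdots|\ell'|\ell''|\cdots\rangle\circ\Delta. \]
Here $\Delta$ is the localization map for the corresponding splitting of a letter, and the middle map is applied to each coefficient. Only finitely many coefficients contribute, because $H$ vanishes in negative dimensions.

\begin{lemma}
This is independent of the order in which brackets are opened. It respects antisymmetry and the Jacobi identity.
\end{lemma}

\begin{proof}
Let $\mathbf q$ be the partition formed by all the letters in the $\ell_i$. By Proposition~\ref{delta}(iii), we may compute on unrigidified stacks. Let $Y\to\fY_{\mathbf p}$ be the space of frames of $\cV$ adapted to the flag. It is an algebraic space by Definition~\ref{model}(c). For $S=\Gm^I$, the map $[Y/S]\to\fY_{\mathbf p}$ is an iterated affine bundle.

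By Definition~\ref{model}(a) and (b), each stabilizer in $S$ is the subtorus of elements which are constant on the blocks of some set partition of $I$. Let $S_{\mathbf q}$ be the subtorus for $\mathbf q$. Let $\delta$ be the product of the classes $c_1(L_i)-c_1(L_j)$, where $i$ and $j$ lie in the same letter of $\mathbf p$ but in different letters of $\mathbf q$. At a point not fixed by $S_{\mathbf q}$, one of these characters is trivial on the stabilizer. So, by stratification, a power of $\delta$ kills the Chow group of the complement of $[Y^{S_{\mathbf q}}/S]$.

Hence, for any class $\gamma$, some $\delta^m\gamma$ is pushed forward from $[Y^{S_{\mathbf q}}/S]$. The relevant components of this stack form an iterated affine bundle over $\fY_{\mathbf q}$. By Proposition~\ref{delta}(ii) and (iii), every iterated localization sends $\delta^m\gamma$ to the same class $\gamma'\in A(\fY_{\mathbf q})$.

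On $Z_{\mathbf q}$, each factor of $\delta$ is a difference of coordinates plus a nilpotent class. So all iterated localizations of $\gamma$ are expansions of one rational function $\gamma'/\delta^m$, with poles only on diagonals. Now apply \S\ref{iterated}.
\end{proof}

\subsubsection{}\label{onewall}

Fix $\theta$ and $r$. The non-generic $w$ form finitely many hyperplanes, each defined by an equation $\vartheta(b,J)=\vartheta(c,J')$. The hyperplane determines the unordered pair $\{J,J'\}$. Cross it at a general point, from the side $-$ where $\vartheta(b,J)>\vartheta(c,J')$ to the side $+$. Define a substitution
\[ \varphi(y_p):=y_p+\sum[y_{(b,J)},y_{(c,J')}], \]
where the sum is over decompositions $p=(b,J)+(c,J')$ with equal slopes on the wall.

\begin{lemma}
We have $\langle\ell_1|\cdots|\ell_n\rangle_+=\langle\varphi\ell_1|\cdots|\varphi\ell_n\rangle_-$.
\end{lemma}

\begin{proof}
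By the recursion, we may assume that all $\ell_i$ are single symbols. Let $\fS\subset\bar\fY_{\mathbf p}$ be the semistable locus on the wall. If no letter of $\mathbf p$ has index set $J\sqcup J'$, then $\fS=Z^\pm_{\mathbf p}$ and there is nothing to prove.

Otherwise, put $L=L_i\otimes L_{i'}^{-1}$ for some $i\in J$ and $i'\in J'$. A splitting at a point of $\fS$ can only divide $J\sqcup J'$ into $J$ and $J'$. So each stabilizer at a closed point is connected and reductive of rank at most one, and $L$ has weight one on its maximal torus. Hence it is trivial or equal to $\Gm$. It follows that $\fS=[U/\Gm]$, where the frame space $U$ of $L$ is affine over the good moduli space.

The two GIT quotients of $U$ are $Z_{\mathbf p}^\pm$. By \cite{Lu}, its fixed locus is the union of the spaces $Z_{\mathbf p'}$, where $\mathbf p'$ runs over the decompositions appearing in $\varphi$.

Let $\bM=(U\times\bP^1)/\!/\Gm$ be Thaddeus's master space \cite{Tha}. It is a proper algebraic space, obtained from $U$ by adding fixed Cartier divisors $Z_{\mathbf p}^\pm$ of normal weight $\mp1$. The map $[\bM/\Gm]\to\fS$ is smooth, and it is the identity on $[U/\Gm]$. Pull back a class $\gamma$ along it. After inverting $x$, the pullback is a sum of classes on the fixed loci. By Proposition~\ref{delta}(ii), these classes are
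\[ \frac{\gamma|_{Z^+_{\mathbf p}}}{-x+\cdots},\qquad\frac{\gamma|_{Z^-_{\mathbf p}}}{x+\cdots},\qquad(\Delta\gamma)|_{Z_{\mathbf p'}}, \]
where the dots are nilpotent. The map $\Res$ of \S\ref{residue} kills their sum. Pushing this relation forward to $\bar\fX_{\mathbf p}$ gives the claim.
\end{proof}

\subsection{Regularization}

\subsubsection{}\label{reg}

Let $g_j:=\prod^{\searrow}\exp(y_p)$ be the product over the letters of the $j$-th factor, ordered by a generic $\vartheta$. Letters of equal slope commute, so this is well-defined. Set
\[ \varepsilon_\fY:=\big\langle(\log g_1)_{(a_1,I_1)}\big|\cdots\big|(\log g_k)_{(a_k,I_k)}\big\rangle. \]

\begin{proposition}
There is a unique map $\varepsilon\colon A(\bar\fX)\to H(\bar\fX)$ such that $\varepsilon\circ f_*=\varepsilon_\fY$ for every flag model $f\colon\fY\to\fX$ and every generic $\vartheta$. It preserves dimension and commutes with external products. Extended linearly in the coordinates, it commutes with Chern classes from $\fX$. If all objects in $\fX$ are simple, then it is the identity.
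\end{proposition}

\begin{proof}
Consider a wall as in \S\ref{onewall}. Let $y'$, $y''$ and $y$ be the sums of the symbols with a given slope on the wall and with index set $J$, $J'$ and $J\sqcup J'$ respectively. Then
\[ e^{y'}e^{y''}e^{y}=e^{y''}e^{y'}e^{y+[y',y'']}. \]
All other symbols which change order commute with each other and with these. So $\varphi(g_j^+)=g_j^-$. By Lemma~\ref{onewall}, $\varepsilon_\fY$ is independent of $w$. It is also locally constant in $(\theta,r)$, and these parameters range over a convex set. So it is independent of $\vartheta$.

Next let $\fY''=\fY\times_\fX\fY'$ for a second flag model $\fY'$. Choose the parameters $w'$ of $\fY'$ very small compared with a generic $\vartheta$ for $\fY$. Then each semistable locus for $\fY''$ is the preimage of the corresponding locus for $\fY$ \cite{Re}. Letters which contain no index from $\fY$ give empty stacks, so we may discard them. The products $g_j$ for $\fY''$ are then obtained from those for $\fY$ by the substitution $y_{(b,J)}\mapsto\sum_{J'}y_{(b,J\sqcup J')}$. Proposition~\ref{delta}(iv) gives $\varepsilon_{\fY''}=\varepsilon_\fY\circ\mathrm{pr}_*$.

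Now Lemma~\ref{kimura} and Proposition~\ref{existence} produce $\varepsilon$ from one flag envelope. Taking fibre products with that envelope gives the formula for all other flag models. The remaining properties hold for each $\varepsilon_\fY$. For the last one, note that simple objects have no non-trivial splittings.
\end{proof}

\subsubsection{}\label{thm:reg}

Let $\cD$ be a proper linear problem with a bilinear class $\cE_0$. Suppose that $\bT:=-\cE_0|_{\mathrm{diag}}$ is admissible on each $\fF_a$. Define
\[ \epsilon_a:=\varepsilon([\fF_a]^\bT)\in H(\fF_a^\pl). \]
For a slope function $\nu$, define $\epsilon^\nu_a$ in the same way from $\fF^\nu_a$, and push it forward to $\fF_a^\pl$.

\begin{theorem}
For the bracket \eqref{eq:bracket},
\[ \exp\Big(\sum_a\epsilon_a\Big)=\prod_s^{\searrow}\exp\Big(\sum_{\nu(a)=s}\epsilon_a^\nu\Big). \]
\end{theorem}

\begin{proof}
Fix $a$, and lift $[\fF_a]^\bT$ to a class $\gamma$ on a flag envelope. Write $\nu=\theta/r$, and take $w$ small and generic. Then $\vartheta$ refines $\nu$. Thus $g=\prod_s^\searrow g_s$, where $g_s$ is the ordered product over the letters of $\nu$-slope $s$. Put $y_b^\nu:=\sum_J(\log g_{\nu(b)})_{(b,J)}$. The Baker--Campbell--Hausdorff formula expresses $\log g$ as a universal Lie polynomial in the $y_b^\nu$. So it suffices to show that
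\[ \langle m(y^\nu_{b_1},\dots,y^\nu_{b_n})\rangle(\gamma)=m(\epsilon^\nu_{b_1},\dots,\epsilon^\nu_{b_n}) \]
for every Lie monomial $m$ with $\sum b_i=a$. On the left, we keep the part with index set $I$.

Open the brackets of $m$ on the left. Since $w$ is small, all remaining semistable loci lie over $\prod\fF^\nu_{b_i}$, and they are the loci attached to the restricted flag models. So the remaining evaluation is the map $\varepsilon$ for $\prod\fF^\nu_{b_i}$. By Propositions~\ref{reg} and~\ref{delta}(iv), it is applied to the iterated localization of $[\fF_a]^\bT$ itself.

By bilinearity, $\Phi^*\bT=\bT\boxplus\bT+N_0$. So Proposition~\ref{virloc} identifies this iterated localization with the external product of the classes $[\fF_{b_i}]^\bT$, divided by one factor $e(N_0)$ for each bracket. The map $\varepsilon$ commutes with these factors and with external products. Comparing with \eqref{eq:bracket} gives the right hand side.
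\end{proof}

\section{Semistable invariants}

\subsection{Slices}

\subsubsection{}\label{slice}

\begin{definition}
A \emph{slice} is an abelian category $\cC$ with a $\sT$-action, an equivariant bilinear K-theory class $\cE$, and a finite set $R$ of non-zero effective classes which is closed under non-zero subquotients. We require the following for the classes in $R$.
\begin{enumerate}[label=(\alph*)]
\item The moduli stacks have finite type, affine diagonal, and good moduli spaces with proper fixed loci.
\item There is a virtual framing $\cP$, of rank $r$.
\item The class $-\cE_0|_{\mathrm{diag}}$ is admissible on the open stack of equivariant objects $E$ with $\Hom_\sT(E,E\otimes\kappa)=0$.
\end{enumerate}
\end{definition}

By \S\ref{local}, the semistable objects of one slope for a slope function on $R$ again form a slice.

\subsubsection{}\label{isslice}

\begin{lemma}
Under Assumption~\ref{ass}, the $\tau$-semistable objects of slope $\tau(\alpha)$, together with $0$, form a slice with $R=R_\alpha$.
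\end{lemma}

\begin{proof}
These objects are closed under extensions and direct summands. Let $\phi\colon E\to F$ be a map between two of them. The graphs of $t^{-1}\phi$ form a family of subobjects of $E\oplus F$, with semistable subobject and quotient. Its flat limit at $t=0$ is $\ker\phi\oplus\im\phi$, with quotient $\im\phi\oplus\coker\phi$. A stack with a good moduli space is $\Theta$-reductive \cite{AHH}, so both limits are semistable. Hence the objects form an abelian subcategory. The set $R_\alpha$ is finite by \S\ref{local}.

For (c), the invariant part $\bE_0$ of $\bE$ is an obstruction theory on $\fM^\sT$, because the truncated cotangent complex of $\fM^\sT\to\fM$ has no invariant part. By symmetry, $\bE$ has Tor-amplitude $[-2,1]$ and $\cH^2(\bE^\vee)=\kappa^{-1}\otimes\cH^1(\bL_\fM)$. So the fibre of $\cH^2(\bE_0^\vee)$ at $E$ is dual to $\Hom_\sT(E,E\otimes\kappa)$. Apply Lemma~\ref{admissible} with $F=0$.
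\end{proof}

\subsection{Equivariant objects}

\subsubsection{}\label{bounded}

Fix a slice $\cC$. The \emph{class} of an equivariant object $E$ is the pair $a=(\beta,\chi)$. Here $\beta\in R$ is its underlying class, and $\chi=\sum n_\mu t^\mu$ is the character of $\cP|_E$. This is additive and locally constant. Since $r>0$, the lattice $\Lambda$ acts freely on classes. Fix a Euclidean norm on $\Lambda_\bR$, and put
\[ d(a):=\sum n_\mu\,\mu,\qquad q(a):=\sum n_\mu|\mu|^2. \]
Let $\fF_a$ be the stack of equivariant objects of class $a$.

\begin{lemma}
\begin{enumerate}[label=(\roman*)]
\item The classes of non-zero subquotients of objects of class $a$ form a finite set, and they define a proper linear problem.
\item Indecomposable equivariant objects have finitely many classes modulo $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
A simple equivariant object is simple in $\cC$. Indeed, $\sT$ preserves each isotypic part $S\otimes V$ of its socle, and $\sT$ has a fixed point in $\bP(V)$.

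The simple objects of $\cC$ with class in $R$ form a $\Gm$-gerbe over an algebraic space of finite type. Over the fixed locus of this space, their equivariant structures form a $\Lambda$-torsor, because extensions of tori split. The function $\chi$ trivializes this torsor. So simple equivariant objects have finitely many classes modulo $\Lambda$, and those of each class form a bounded family.

The function $q-|d|^2/r$ is $\Lambda$-invariant, so it is bounded on simple objects. If $E$ has Jordan--H\"older factors $S_i$, then
\[ q(E)=\sum_i\frac{|d(S_i)|^2}{r(S_i)}+O(1). \]
So the class of $E$ bounds each $d(S_i)$, and only finitely many classes of $S_i$ can occur. Every point of $\fF_a$ specializes to a semisimple object, and these form a bounded family. Hence $\fF_a$ has finite type.

Let $M$ be the good moduli space for the class $\beta$, and let $\fX_0$ be the preimage of $M^\sT$ in the moduli stack. Then $[\fX_0/\sT]\to M^\sT$ is a good moduli space, so \'etale locally it has the form $[W/G]$ \cite{AHR}. Locally, $[\fF_a/\sT]$ is a finite union of components of $\bigsqcup_\rho[W^\rho/G^\rho]$, where $\rho$ runs over conjugacy classes of homomorphisms $\sT\to G$. By \cite{Lu}, $\fF_a$ therefore has a good moduli space which is finite over $M^\sT$. The line bundle $\det\cP$ gives a coordinate. This proves (i).

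For (ii), let $S$ and $S'$ be simple, with classes in a fixed finite set of representatives. A non-split extension between $t^\mu S$ and $S'$ degenerates non-trivially to their direct sum. So the tangent space of the moduli stack at that sum has a $\sT$-invariant vector on which the torus of the splitting acts non-trivially. The tangent spaces at the objects $S\oplus S'$ have only finitely many weights for these two tori. So only finitely many $\mu$ occur. Finally, the Jordan--H\"older factors of an indecomposable object are connected by non-split extensions, and their number is bounded.
\end{proof}

\subsubsection{}\label{fano}

\begin{definition}
A slope function $\nu=\theta/r$ on equivariant classes is \emph{$\kappa$-decreasing} if $r$ is $\Lambda$-invariant and $\theta(\kappa a)<\theta(a)$ for all $a$.
\end{definition}

For example, take $\theta=\sigma\circ d$, where $\sigma\colon\Lambda\to\bR$ is linear and $\sigma(\kappa)<0$.

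\begin{lemma}
If $\nu$ is $\kappa$-decreasing and $E$ is $\nu$-semistable, then $\Hom_\sT(E,E\otimes\kappa)=0$.
\end{lemma}

\begin{proof}
Let $F$ be the image of a non-zero map. Then $F$ is a quotient of $E$, and $F\otimes\kappa^{-1}$ is a subobject of $E$. So $\nu(E)\le\nu(F)<\nu(F\otimes\kappa^{-1})\le\nu(E)$, which is absurd.
\end{proof}

\subsection{Construction}

\subsubsection{}\label{construction}

Let $\nu$ be $\kappa$-decreasing. By Lemma~\ref{fano} and Definition~\ref{slice}(c), the classes $\epsilon^\nu_a$ of \S\ref{thm:reg} are defined, even though $\fF_a$ itself need not have a virtual class. By Lemma~\ref{bounded}(i), $\prod_aH(\fF_a^\pl)$ is a nilpotent Lie algebra, and the product
\begin{equation}\label{eq:G}
G(\cC):=\prod_s^{\searrow}\exp\Big(\sum_{\nu(a)=s}\epsilon_a^\nu\Big)
\end{equation}
is finite in each degree.

\begin{proposition}
The element $G(\cC)$ is independent of $\nu$ and of $\cP$. Its logarithm is $\Lambda$-invariant, and it is supported on finitely many $\Lambda$-orbits of classes.
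\end{proposition}

\begin{proof}
Join two choices by a segment $(\theta_t,r_t)$. Every $\nu_t=\theta_t/r_t$ is $\kappa$-decreasing. Fix a class $a$ and a time $t_0$. For $t$ near $t_0$, strict inequalities between the $\nu_{t_0}$-slopes of summands of $a$ persist. So, in these classes, $\nu_t$-semistability is a refinement of $\nu_{t_0}$-semistability.

The $\nu_{t_0}$-semistable objects of each slope form a proper linear problem on which $-\cE_0$ is admissible. Applying Theorem~\ref{thm:reg} to each slope shows that $(\log G)_a$ is the same at $t$ and at $t_0$. Hence it is constant on the segment. To compare two virtual framings, record both characters in the class and use the same argument. Twisting by $\Lambda$ preserves $\kappa$-decreasing functions, which gives the invariance.

For finiteness, take $\theta=\sigma\circ d$ with $\sigma$ injective on $\Lambda$. Then each $\Lambda$-orbit contains at most one class of a given slope. Stable objects are indecomposable. So, by Lemma~\ref{bounded}(ii), only finitely many orbits have $\fF_a^\nu\ne\emptyset$. Now $\log G$ is a sum of Lie monomials of bounded length in the $\epsilon_a^\nu$. By \S\ref{bracket}, each bracket vanishes for all but finitely many relative twists.
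\end{proof}

\subsubsection{}

\begin{definition}
For $\beta\in R$, let $\sz_\beta(\cC)$ be the sum of the components $(\log G(\cC))_a$, where $a$ runs over representatives of the $\Lambda$-orbits of classes lying over $\beta$. We regard it as a $\Lambda$-coinvariant class. For the slice of Lemma~\ref{isslice}, let $\sz_\alpha(\tau)$ be the image of $\sz_\alpha(\cC)$ in $\Lie$.
\end{definition}

Summing over $\Lambda$ identifies coinvariants with invariant elements supported on finitely many orbits. This identification preserves brackets. So we may write $G(\cC)=\exp\sum_\beta\sz_\beta(\cC)$.

\begin{proof}[Proof of Theorem~\ref{thm:inv}(i) and (ii)]
The construction uses only the stacks of direct summands of objects of $\fM_\alpha(\tau)$. Together with Proposition~\ref{construction}, this gives (i).

If all objects of class $\alpha$ in a slice are simple, then $(\log G)_a=[\fF_a]^\bT$ by Proposition~\ref{reg}. By the proof of Lemma~\ref{bounded}, the spaces $\fF_a^\pl$, for one $a$ in each orbit, form an open and closed decomposition of $M_\alpha(\tau)^\sT$. The fixed part of its perfect obstruction theory has tangent class $1-\cE_0$. So (ii) follows from \S\ref{vir}.
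\end{proof}

\section{Wall-crossing}

\subsection{Slope functions}

\subsubsection{}\label{king}

Let $\lambda$ be an additive function on the classes of a slice $\cC$. Write $\cC^\lambda_s$ for the slice of $(\lambda/r)$-semistable objects of slope $s$.

\begin{proposition}
We have $G(\cC)=\prod^\searrow_sG(\cC^\lambda_s)$.
\end{proposition}

\begin{proof}
Let $\theta/r$ be $\kappa$-decreasing. Then so is $\nu=(\lambda+\eta\theta)/r$ for every $\eta>0$, because $\lambda$ is $\Lambda$-invariant. By uniqueness of HN filtrations, $(\lambda/r)$-semistability of an equivariant object may be tested on equivariant subobjects.

Fix a class $a$ and take $\eta$ small. For summands of $a$, an object is then $\nu$-semistable exactly when it lies in some $\cC^\lambda_s$ and is $(\theta/r)$-semistable there. The $\nu$-slopes are ordered lexicographically. So the two sides agree in degree $a$, by \eqref{eq:G} and Proposition~\ref{construction}.
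\end{proof}

There is a unique factorization $G(\cC)=G_+G_0G_-$ whose factors are supported where $\lambda>0$, $\lambda=0$ and $\lambda<0$ respectively. The proposition says that $G_0=G(\cC^\lambda_0)$. This is the form of wall-crossing used for scattering diagrams in \cite{Br}.

\subsection{Weak stability conditions}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:wcf}]
Let $(\cC,R)$ and $(\mathring\cC,\mathring R)$ be the slices of $\tau$ and $\mathring\tau$ at $\alpha$, and put $s=\mathring\tau(\alpha)$. Factor $G(\cC)=G_{>s}G_sG_{<s}$ according to $\mathring\tau$-slope. Joyce's coefficients are those which arise when an ordered product of exponentials is reordered \cite{J08}. So the right hand side of the theorem is $(\log G_s)_\alpha$. We must show that it equals $\sz_\alpha(\mathring\cC)$.

\emph{Step 1: linearization.} By the weak see-saw property, a sum of classes of slope $>s$ cannot equal a sum of classes of slope $\le s$. Also, no non-empty sum of effective classes is zero. By Gordan's theorem, there is an additive $\lambda_0$ which is positive on $R\cap\{\mathring\tau>s\}$ and negative on the rest of $R$. Likewise there is an additive $\lambda_1$ which is positive on $R\cap\{\mathring\tau\ge s\}$ and negative on the rest.

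Put $\lambda_t=(1-t)\lambda_0+t\lambda_1$. For each class of slope $s$ in $R$, there is exactly one $t\in(0,1)$ at which $\lambda_t$ vanishes on it. Factor $G_s$ according to this value, in increasing order. The factor at $t$ is the middle factor of $G(\cC)$ for $\lambda_t$. Control gives $\mathring R\subset R$, so the same argument applies to $\mathring\cC$. By Proposition~\ref{king},
\begin{equation}\label{eq:two}
G_s=\prod_tG(\cC_0^{\lambda_t}),\qquad G(\mathring\cC)=\prod_tG(\mathring\cC_0^{\lambda_t}).
\end{equation}

\emph{Step 2: comparison of the factors.} Let $\mathscr B\subset\cC$ consist of the objects whose non-zero subobjects in $\cC$ have $\mathring\tau\le s$ and whose non-zero quotients in $\cC$ have $\mathring\tau\ge s$. For classes in $R$, it contains every $\cC_0^{\lambda_t}$. By control, $\mathscr B$ and $\mathring\cC$ have the same objects of class $\alpha$. Both are closed under direct sums and summands. So they have the same objects in every class of $\mathring R$, and only such classes contribute to $(\log G_s)_\alpha$ in \eqref{eq:two}.

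It remains to see that $\cC_0^{\lambda_t}$ and $\mathring\cC_0^{\lambda_t}$ have the same objects in these classes. The first is contained in the second, since a subobject in $\mathring\cC$ is a subobject in $\cC$.

Conversely, let $E\in\mathring\cC_0^{\lambda_t}$. Let $F\subset E$ be the part of positive slope in its $(\lambda_t/r)$-HN filtration in $\cC$. The non-zero quotients of $F$ have $\lambda_t>0$, hence $\mathring\tau\ge s$. The non-zero subobjects of $E/F$ have $\lambda_t\le0$, hence $\mathring\tau\le s$. Since $E\in\mathscr B$, it follows that $F\oplus E/F$ lies in $\mathscr B$, and hence in $\mathring\cC$. So $F$ is a subobject of $E$ in $\mathring\cC$, and therefore $F=0$.

The logarithms of the two products in \eqref{eq:two} thus agree in degree $\alpha$.
\end{proof}

\subsubsection{}

\begin{remark}
The proof uses Assumption~\ref{ass} for $\mathring\tau$ only to know that $\fM_\alpha(\mathring\tau)$ belongs to a slice. Suppose instead that a homomorphism $\lambda$ with $\lambda(\alpha)=0$ is given, as in \cite[Assumption 1.3.8(b)]{KLT}. Then we may take $\mathring\cC=\cC^\lambda_0$, and Assumption~\ref{ass} is needed only for $\tau$.
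\end{remark}

\section{Comparison with operational invariants}

\subsection{Pairs}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:inv}(iii)]
Consider triples $(E,V,\rho\colon V\to\Fr(E))$, where $E$ is an iterated extension of semistable objects with classes in $R_\alpha$. They form an abelian category. Take the non-zero classes $(\beta,\dim V)$ with $\beta\in R_\alpha\cup\{0\}$ and $\dim V\le1$. Following \cite[Theorem 2.4.6]{KLT}, use the bilinear class
\[ \tilde\cE=\cE-\mathbb F_{12}+\kappa^{-1}\mathbb F_{21}^\vee,\qquad\mathbb F_{12}=V_1^\vee\otimes(\Fr(E_2)-V_2). \]

We check that this is a slice. The stack for $(\beta,1)$ is a vector bundle of non-zero weight over $\fM_\beta(\tau)\times B\Gm$. So its good moduli space is $M_\beta(\tau)$. The class $\cP+V$ is a virtual framing.

The forgetful map on equivariant objects is smooth, with relative tangent class $\mathbb F_0$. Dualizing $\phi\mapsto\Fr(\phi)\circ\rho$ gives a map
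\[ F:=\big(\kappa^{-1}\otimes V\otimes\Fr(E)^\vee\big)_0\to\cH^2(\bE_0^\vee). \]
The fibre of its cokernel is dual to the space of equivariant maps from the triple to its twist by $\kappa$. So Lemma~\ref{admissible} gives Definition~\ref{slice}(c).

Now apply Proposition~\ref{king} twice, and write $\sz=\sum_\beta\sz_\beta(\tau)$. For $\lambda=-\dim V$, the semistable triples are $(E,0)$ and $(0,\bC)$. So $G=e^{\sz}e^\partial$.

For $\lambda=\dim V$, a triple with $V\ne0$ is semistable exactly when $\rho$ does not factor through any proper subobject of $E$ in the slice. These are the stable pairs, and they are simple in their slices. So $G=e^{\mathsf p}e^\sz$, where $\mathsf p=\partial+\sum_\beta[P_\beta^\sT]^\vir$. Hence $\mathsf p=\exp(\mathrm{ad}\,\sz)\,\partial$.
\end{proof}

\subsubsection{}\label{star}

\begin{lemma}
Suppose that $\tau$ satisfies \cite[Assumption 1.3.2]{KLT}. Let $E$ be semistable of slope $s$, and let $0\ne F\subsetneq E$ satisfy $\tau(F)=\tau(E/F)$. Then $F$ and $E/F$ are semistable.
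\end{lemma}

\begin{proof}
Their assumption provides HN filtrations. Its condition (e) concerns objects $0\ne B'\subsetneq B\subsetneq A$, where $A$ and $B$ are semistable and $\tau(B)=\tau(A/B)$. It forbids both
\[ \tau(B')<\tau([A]-[B/B'])=\tau(B/B')\qquad\text{and}\qquad\tau(B')=\tau(A/B')<\tau(B/B'). \]

First let $E\to Q$ be a surjection onto a semistable object of slope $s$, with kernel $K\ne0$. Let $K/K'$ be the part of slope $<s$ in the HN filtration of $K$. Then $B=E/K'$ is semistable of slope $s$. If $B'=K/K'$ were non-zero, then $A=B\oplus Q$ would give the first forbidden case. So $K$ is semistable of slope $s$.

Now let $E/B$ be the last HN factor of $E/F$. It has slope $s$, so $B$ is semistable by the previous paragraph. If $B\ne F$, then $B'=F$ and $A=E$ give the second forbidden case. So $B=F$.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:inv}(iv)]
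By Lemma~\ref{star} and \cite[Lemma 3.1.3]{KLT}, the space $P_\alpha$ is their space of stable pairs. Their pair invariant is defined by localization to $P_\alpha^\sT$, with virtual tangent class $-\tilde\cE+1-\kappa^{-1}$.

Pull back to an affine bundle over $P_\alpha^\sT$ with affine total space. There, their virtual structure sheaf is that of a perfect obstruction theory \cite[\S\S2.5.11--2.5.12]{KLT}. Its tangent class is $1-\tilde\cE_0$ plus the relative tangent bundle. By Lemma~\ref{hull}(ii), its virtual class is the pullback of ours. Virtual Riemann--Roch \cite{FG} now identifies their pair invariant with $\sR([P_\alpha^\sT]^\vir)$. The term $-\kappa^{-1}$ accounts for the factor $c$ in $\omega$.

Apply $\sR$ to Theorem~\ref{thm:inv}(iii), using Lemma~\ref{realization} for the framed stack. We obtain the relation which determines their invariants uniquely \cite[Theorem 3.1.5]{KLT}.
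\end{proof}

\subsection{Hypotheses}

\subsubsection{}

\begin{proof}[Proof of Proposition~\ref{prop:weaker}]
We show that $\fM_\alpha(\tau)$ inherits the two valuative conditions.

Take a semistable family over a discrete valuation ring, and a filtration of its generic fibre with semistable factors of equal slope. The filtration extends in $\fM$. Its special factors are semistable by Lemma~\ref{star}. This is $\Theta$-reductivity.

Next take two semistable families with the same generic fibre. By S-completeness of $\fM$, their special fibres $E$ and $E'$ have opposite filtrations with the same associated graded object. Semistability of $E$ and of $E'$ gives $\tau(F)\le\tau(E/F)\le\tau(F)$ for each step $F\subset E$. By Lemma~\ref{star}, the graded object is semistable. This is S-completeness.

By \cite[Theorem A]{AHH}, there is a separated good moduli space $M_\alpha(\tau)$. So $R_\alpha$ is finite, and a framing functor gives a virtual framing.

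A fixed point of $M_\alpha(\tau)$ is a direct sum of stable objects $S_i$, each fixed by $\sT$. An eigenvector in $\Fr(S_i)$ makes $S_i$ into a fixed stable pair. So direct sum gives a surjection onto $M_\alpha(\tau)^\sT$ from a finite union of products of the spaces $P^\sT_\beta$. These are proper by hypothesis, so $M_\alpha(\tau)^\sT$ is proper.
\end{proof}

\section{Examples}

\subsection{Complexes on threefolds}

\subsubsection{}\label{ex:num}

Let $X$ be a smooth quasi-projective threefold with a $\sT$-action and $K_X\cong\kappa\otimes\cO_X$. Let $\cA$ be a $\sT$-invariant heart in its derived category of compactly supported complexes, with a moduli stack as in \S\ref{setting}. Suppose that the class of an object determines its numerical class, and that non-zero semistable objects are numerically non-trivial. The last condition holds for every Bridgeland stability condition with a numerical central charge.

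Then Assumption~\ref{ass}(a) implies (b). Indeed, $R_\alpha$ is finite, and no non-empty sum of its elements is numerically trivial. By Gordan's theorem, some $F\in K(X)$ has $\chi(F,\beta)>0$ for all $\beta\in R_\alpha$. The class $F$ lifts to $K_\sT(X)$, because $\sT$ is open in a representation of itself. Take $\cP=R\Hom(F,-)$.

So Theorems~\ref{thm:inv} and~\ref{thm:wcf} give refined invariants of Bridgeland semistable objects, and their wall-crossing, as soon as the semistable stacks satisfy Assumption~\ref{ass}(a).

\subsection{A spherical object}

\subsubsection{}

Let $\cA$ be the category of vector spaces, with $\Lambda=\bZ\kappa$ and $\cE=(1-\kappa^{-1})V_1^\vee\otimes V_2$. Equivariant objects are graded vector spaces. For $\theta=\sigma\circ d$, the semistable ones are concentrated in a single degree. The class $\epsilon^\nu$ of such a space of dimension $m$ has dimension $1-m^2$, so it vanishes for $m>1$. Hence $G=\cdots e^{p_0}e^{p_1}\cdots$, where $p_i$ is the point class of $\kappa^i$.

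The $p_i$ satisfy the Serre relations of type $A_\infty$, by dimension. Computing with upper triangular matrices and using \eqref{eq:bracket} gives
\[ \sz_n=\frac1n\big[\cdots[p_0,p_1],\dots,p_{n-1}\big]=\frac{(-1)^{n-1}}n[\pt], \]
where the point is $1\oplus\kappa\oplus\dots\oplus\kappa^{n-1}$. At this point, $\cE-\cE_0=\sum_{i=1}^{n-1}\kappa^i-\sum_{i=1}^n\kappa^{-i}$. Therefore
\[ \sR(\sz_n)(\cO)=\frac1n\cdot\frac{\kappa^{1/2}-\kappa^{-1/2}}{\kappa^{n/2}-\kappa^{-n/2}}. \]
This is the familiar refinement of the multiple cover factor $1/n^2$.

\begin{thebibliography}{AKLPR}\small

\bibitem[AHH]{AHH} J.~Alper, D.~Halpern-Leistner, J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).

\bibitem[AHR]{AHR} J.~Alper, J.~Hall, D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).

\bibitem[AKLPR]{AKLPR} D.~Aranha, A.~Khan, A.~Latyntsev, H.~Park, C.~Ravi, \emph{Virtual localization revisited}, arXiv:2207.01652.

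\bibitem[AP]{AP} D.~Aranha, P.~Pstragowski, \emph{The intrinsic normal cone for Artin stacks}, arXiv:1909.07478.

\bibitem[BKLT]{BKLT} A.~Bojko, N.~Kuhn, H.~Liu, F.~Thimm, \emph{Wall-crossing for equivariant DT4 invariants}, arXiv:2608.23515.

\bibitem[Br]{Br} T.~Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. 4 (2017).

\bibitem[EG]{EG} D.~Edidin, W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).

\bibitem[FG]{FG} B.~Fantechi, L.~G\"ottsche, \emph{Riemann--Roch theorems and elliptic genus for virtually smooth schemes}, Geom. Topol. 14 (2010).

\bibitem[GP]{GP} T.~Graber, R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem[Gr]{Gr} P.~Gross, \emph{Tensor generators on schemes and stacks}, Algebr. Geom. 4 (2017).

\bibitem[Ho]{Ho} M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017).

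\bibitem[J08]{J08} D.~Joyce, \emph{Configurations in abelian categories. IV. Invariants and changing stability conditions}, Adv. Math. 217 (2008).

\bibitem[J21]{J21} D.~Joyce, \emph{Enumerative invariants and wall-crossing formulae in abelian categories}, arXiv:2111.04694.

\bibitem[KM]{KM} I.~Karpov, M.~Moreira, \emph{Generalized K-theoretic invariants and wall-crossing via non-abelian localization}, arXiv:2512.22360.

\bibitem[Kh]{Kh} A.~Khan, \emph{Intersection theory on derived stacks}, arXiv:1909.01332.

\bibitem[KKP]{KKP} B.~Kim, A.~Kresch, T.~Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003).

\bibitem[Ki]{Ki} S.~Kimura, \emph{Fractional intersection and bivariant theory}, Comm. Algebra 20 (1992).

\bibitem[KLT]{KLT} N.~Kuhn, H.~Liu, F.~Thimm, \emph{Wall-crossing for invariants of equivariant 3CY categories}, arXiv:2512.23012.

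\bibitem[Lu]{Lu} D.~Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. 29 (1975).

\bibitem[Mo]{Mo} T.~Mochizuki, \emph{Donaldson type invariants for algebraic surfaces}, Lecture Notes in Math. 1972, Springer, 2009.

\bibitem[Re]{Re} Z.~Reichstein, \emph{Stability and equivariant maps}, Invent. Math. 96 (1989).

\bibitem[Si]{Si} B.~Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in: Frobenius manifolds, Vieweg, 2004.

\bibitem[Tha]{Tha} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).

\bibitem[Tho]{Tho} R.~Thomas, \emph{A holomorphic Casson invariant for Calabi--Yau 3-folds, and bundles on K3 fibrations}, J. Differential Geom. 54 (2000).

\end{thebibliography}

\end{document}
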